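\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\makeatletter
\newcommand{\mysubsection}{\@startsection{subsection}{2}{\z@}{-3.25ex plus -1ex minus -.2ex}{-1ex}{\normalsize\scshape}}
\makeatother

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\U}{\mathbb{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ubar}{\overline{\U}}
\newcommand{\adj}{C_\phi^*}
\newcommand{\Cau}{\mathcal{C}}

\title{Adjoints of composition operators with arbitrary symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
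\maketitle

\begin{abstract}
The Hammond--Moorhouse--Robbins formula expresses the adjoint of a rationally induced composition operator on $H^2$ as a sum over the inverse branches of the reflected symbol. We remove the hypothesis of rationality. Every nonconstant holomorphic selfmap of the disc has a meromorphic ``exterior map'' for which the formula holds, absolutely at every point and in the norm of $H^2$, each term being a bounded weighted composition operator. We also show that the formula holds in the mean for every exterior map, and we determine when a Blaschke sequence of preimages suffices. Finally we prove that for some Blaschke products the series attached to the canonical exterior map diverges almost everywhere.
\end{abstract}

\section*{Introduction}

Each holomorphic selfmap $\phi$ of the open unit disc $\U$ induces a bounded operator $C_\phi f=f\circ\phi$ on the Hardy space $H^2$. Our purpose is to extend to all such maps a formula for $\adj$ that is known when $\phi$ is rational.

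Cowen \cite{C} found the adjoint for linear-fractional symbols, and McDonald \cite{McD} treated finite Blaschke products. Cowen and Gallardo-Guti\'errez \cite{CG} showed that general rational symbols call for multiple-valued weighted composition operators (see also \cite{MV}). Correcting a formula of \cite{CG}, Hammond, Moorhouse, and Robbins \cite{HMR} then proved that, for rational $\phi$ and all but finitely many $z\in\U$,
\begin{equation}\label{HMR}
 \adj f(z)=\frac{f(0)}{1-z/\psi(0)}+z\sum_j\frac{\sigma_j'(z)}{\sigma_j(z)}\,f(\sigma_j(z)).
\end{equation}
Here $\psi$ is the \emph{exterior map} $\phi_e(w)=1/\overline{\phi(1/\bar w)}$, and the $\sigma_j$ are the branches of $\psi^{-1}$. We call \eqref{HMR} the HMR formula.

Bourdon and Shapiro \cite{BS} gave an elementary proof of \eqref{HMR} by partial fractions. They also showed that its terms are bounded operators if $\phi$ is \emph{strongly outer regular}, meaning that $\phi(\infty)$ and all critical values of $\phi$ lie in $\U$. This condition is restrictive. It fails for finite Blaschke products of degree at least two \cite{BS}, and for rational maps whose order of contact with the circle exceeds two (Katz \cite{K}). The rational theory has since been carried to the half-plane \cite{E} and to the Bergman and Dirichlet spaces \cite{GV}. Beyond rational maps, Gu, Rizzie, and Shapiro \cite{GRS} obtained adjoint formulas for a class of irrational symbols that includes $n$-th root functions. We know of no version of \eqref{HMR} for general symbols.

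The first difficulty is that $\phi$ need not be defined outside the disc, so $\phi_e$ need not exist. We retain just one property of $\phi_e$: it is meromorphic, with boundary values $1/\bar\phi$. Our main theorem says that \emph{every} nonconstant $\phi$ has an exterior map in this sense for which \eqref{HMR} holds, with all the branches $\sigma_j$ univalent selfmaps of $\U$. Thus neither rationality nor outer regularity is needed. In exchange, the sum is usually infinite and the exterior map is not unique.

Section~\ref{background} contains preliminaries and \S\ref{main} the main theorem. In \S\ref{variants} we prove that \emph{any} exterior map satisfies the formula in the mean. This contains the theorem of \cite{HMR}, and it covers all entire, meromorphic, and inner symbols with their canonical exterior maps. We also find exactly when finitely many preimages, or a Blaschke sequence of them, can suffice. One would like the series for a canonical exterior map to converge pointwise as well. In \S\ref{divergence} we show that it need not: it can diverge almost everywhere, even when $\phi$ is a Blaschke product and $f(w)=w$.

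\section{Background material}\label{background}

\mysubsection{Conventions.}
Throughout, $\phi$ is a nonconstant holomorphic selfmap of $\U$. We write $\T$ for the unit circle, $m$ for normalized arc length on $\T$, and $dA$ for area measure. Functions in $H^2$ are identified with their boundary values, $\|\cdot\|$ is the norm of $L^2(m)$, and $f_r(\zeta)=f(r\zeta)$. The backward shift is $Bf(w)=(f(w)-f(0))/w$. A value of a meromorphic function is \emph{regular} if all its preimages are simple. Standard facts about Hardy spaces and inner functions can be found in \cite{G}.

\mysubsection{The adjoint as an integral.}
Let $K_a(w)=1/(1-\bar aw)$ be the reproducing kernel at $a\in\U$. For a holomorphic selfmap $q$ of $\U$ and $F\in L^2(m)$ put
\[
 \Gamma_qF(z)=\langle F,K_z\circ q\rangle=\int_\T\frac{F}{1-z\bar q}\,dm\qquad(z\in\U).
\]
Then $\Gamma_q$ is the projection of $L^2(m)$ onto $H^2$ followed by $C_q^*$. In particular $\adj f=\Gamma_\phi f$ for $f\in H^2$, a familiar observation \cite{CG,HMR,MV}.

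\begin{lemma}\label{strong}
If selfmaps $q_k$ converge to $\phi$ pointwise on $\U$, then $\Gamma_{q_k}F\to\Gamma_\phi F$ in $H^2$, uniformly for $F$ in any compact subset of $L^2(m)$.
\end{lemma}

\begin{proof}
Since $q_k(0)\to\phi(0)$, Littlewood's theorem bounds the norms $\|C_{q_k}\|$. Moreover $C_{q_k}^*K_a=K_{q_k(a)}\to K_{\phi(a)}=\adj K_a$, and the kernels span a dense subspace. So the operators converge strongly, hence uniformly on compact sets.
\end{proof}

\mysubsection{Cauchy kernels.}\label{kernels}
Put $k_\xi(z)=1/(\xi-z)$ for $\xi\in\C$, and $k_\infty=0$. If $1\le p<2$, then $\xi\mapsto k_\xi$ is continuous, hence bounded, as a map from the Riemann sphere into $L^p(\U)=L^p(\U,dA)$. This follows from the continuity of translation in $L^p_{\rm loc}$.

\mysubsection{Exterior maps.}
We allow a small set of singularities, so as to include entire symbols.

\begin{definition}
An \emph{exterior map} for $\phi$ is a function $\psi$, meromorphic on $\U\setminus E$ for some compact set $E\subset\U$ of zero length, such that
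$\lim_{r\to1}\psi(r\zeta)=1/\overline{\phi(\zeta)}$ for almost every $\zeta\in\T$.
\end{definition}

There are two canonical cases. If $\phi$ extends meromorphically to $\C$, then $\phi_e$ is an exterior map with $E=\{0\}$, and we may take $E=\emptyset$ when $\phi$ is rational. Secondly, by boundary uniqueness $\phi$ has at most one exterior map of \emph{bounded type} (a quotient of two $H^\infty$ functions). By the theorem of Douglas, Shapiro, and Shields \cite{DSS}, it has one if and only if $\phi$ is not a cyclic vector for $B$. An inner function is its own exterior map of bounded type.

\section{Main Theorem}\label{main}

\mysubsection{The statement.}
When $\psi(0)=\infty$, the first term on the right of \eqref{HMR} is just $f(0)$.

\begin{theorem}\label{mainthm}
Let $\phi$ be any nonconstant holomorphic selfmap of $\U$. There exist an exterior map $\psi$, meromorphic on all of $\U$ with $\psi(0)=\infty$, and a finite or infinite sequence of univalent maps $\sigma_j$, holomorphic near $\ubar$ with $\sigma_j(\ubar)\subset\U\setminus\{0\}$, having the following properties.

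{\rm(a)} Every $z\in\U$ is a regular value of $\psi$, and its preimages are exactly the distinct points $\sigma_j(z)$.

{\rm(b)} Put $g_j(z)=z\sigma_j'(z)/\sigma_j(z)$. For every $f\in H^2$ and every $z\in\U$,
\begin{equation}\label{mainformula}
 \adj f(z)=f(0)+\sum_jg_j(z)f(\sigma_j(z)),
 \qquad
 \sum_j|g_j(z)f(\sigma_j(z))|\le\frac{5\|f\|}{(1-|z|)^2}.
\end{equation}

{\rm(c)} The series converges in the norm of $H^2$. That is, with $\Lambda f=f(0)$,
\[
 \adj=\Lambda+\sum_jM_{g_j}C_{\sigma_j}
\]
in the strong operator topology.
\end{theorem}

\mysubsection{Discussion.}
Part (c) is the operator equation that \cite{BS} obtains for strongly outer regular rational maps. Each term is compact, so convergence in operator norm is impossible unless $C_\phi$ is compact. The sum cannot be finite unless $\phi$ is rational (Proposition~\ref{thin}).

The proof uses a switching device. If $u=(w/r)^N$ with $N$ large, then $(a-ub)/(1-u)$ is close to $a$ inside the circle $|w|=r$ and close to $b$ outside it. We build $1/\psi$ by switching, on a sequence of circles, from each of a sequence of approximations of $\bar\phi$ to the next.

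Products of the factors $1-(w/r)^N$ were studied by Bagemihl, Erd\H os, and Seidel \cite{BES}, and functions with prescribed radial limits are classical \cite{BaS}. So is the expansion of a single functional in point evaluations (see \cite{BSZ}). What we need here is one function whose level sets and derivatives give the expansions of all the functionals $f\mapsto\adj f(z)$ at once.

\mysubsection{Building the exterior map.}
Let $p_0=0$. For $k\ge1$ choose polynomials $p_k$ with $\|p_k\|_\infty<1$ and $\|p_k-\phi\|\le2^{-k}$; suitable multiples of Fej\'er means will do. Choose a decreasing sequence $0<\delta_k\le1/4$ with $\|p_k\|_\infty\le1-4\delta_k$, and put $\epsilon_k=2^{-k}\delta_k^2$.

The function $P_k(w)=\overline{p_k(1/\bar w)}$ is a polynomial in $1/w$ that equals $\bar p_k$ on $\T$. Choose radii $1/2\le s_0<s_1<\cdots$ tending to $1$ such that
\begin{equation}\label{Pk}
 |P_k(r\zeta)-\overline{p_k(\zeta)}|\le\epsilon_k\qquad(k\ge1,\ s_{k-1}\le r\le1,\ \zeta\in\T).
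\end{equation}
Let $A_k=\{s_{k-1}\le|w|\le s_k\}$ and $r_k=(s_{k-1}+s_k)/2$. Starting from $R_0=0$ and $N_0=0$, define
\[
 u_k(w)=(w/r_k)^{N_k},\qquad R_k=\frac{R_{k-1}-u_kP_k}{1-u_k},
\]
with integers $N_k>\max(N_{k-1},\deg p_k)$. Then $R_k$ is rational and $R_k(0)=0$. Its finite poles are simple and lie among the zeros of $1-u_1,\dots,1-u_k$. We have
\[
 R_k-P_k=\frac{R_{k-1}-P_k}{1-u_k},\qquad R_k-R_{k-1}=\frac{u_k(R_{k-1}-P_k)}{1-u_k}.
\]
Hence we can choose the $N_k$ successively so large that
\begin{align}
 |R_k-P_k|&\le\epsilon_k&&\text{for }s_k\le|w|\le1,\label{outside}\\
 |R_k-R_{k-1}|&\le2^{-k-N_{k-1}}\epsilon_k&&\text{for }|w|=s_i,\ 0\le i<k.\label{inside}
\end{align}
We also require $N_k$ to exceed a threshold, arising in \S\ref{branches}, that depends only on $k$, $\delta_k$, $s_{k-1}$, and $s_k$.

For fixed $i$ the functions $R_k\prod_{l\le i}(1-u_l)$ are holomorphic on $|w|\le s_i$. By \eqref{inside} and the maximum principle they converge uniformly there. So $R=\lim R_k$ is meromorphic on $\U$, with $R(0)=0$. Its poles are simple and lie among the zeros of the functions $1-u_k$. Summing \eqref{inside} gives
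\begin{equation}\label{tail}
 |R-R_k|\le2^{-k-N_k}\epsilon_k\qquad\text{for }|w|=s_i,\ i\le k.
\end{equation}
In particular $|R|<1$ on $|w|\le s_0$. By \eqref{Pk}, \eqref{outside}, and \eqref{tail},
\begin{equation}\label{circle}
 |R(s_k\zeta)-\overline{p_k(\zeta)}|\le3\epsilon_k\qquad(\zeta\in\T).
\end{equation}

On $A_k$ put $b_k=P_k$ and $a_k=(1-u_k)R+u_kP_k$. These functions are holomorphic on $A_k$, and
\begin{equation}\label{normal}
 R=\frac{a_k-u_kb_k}{1-u_k}.
\end{equation}
Now $a_k-R_{k-1}=(1-u_k)(R-R_k)$ and $|1-u_k|\le2^{N_k+1}$. So \eqref{tail} and the maximum principle give $|a_k-R_{k-1}|\le\epsilon_k$ on $A_k$. Together with \eqref{Pk} and \eqref{outside} this shows that, for $r\zeta\in A_k$,
\begin{equation}\label{ab}
 |a_k(r\zeta)-\overline{p_{k-1}(\zeta)}|\le3\epsilon_{k-1},\qquad
 |b_k(r\zeta)-\overline{p_k(\zeta)}|\le\epsilon_k.
\end{equation}
Consequently $|a_k|\le1-3\delta_{k-1}$ and $|b_k|\le1-3\delta_k$ on $A_k$. These bounds do not involve any of the exponents $N_l$.

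We claim that $\psi=1/R$ is an exterior map. For $r\zeta\in A_k$, \eqref{normal} and \eqref{ab} give
\[
 |R(r\zeta)-b_k(r\zeta)|=\frac{|a_k-b_k|}{|1-u_k|}
 \le\frac{|p_k(\zeta)-p_{k-1}(\zeta)|+4\epsilon_{k-1}}{|\operatorname{Im}\zeta^{N_k}|}.
\]
For almost every $\zeta$, the Borel--Cantelli lemma shows that the last denominator is eventually at least $k^{-2}$. Also $k^2|p_k-\phi|\to0$ almost everywhere, because $\sum k^2\|p_k-\phi\|<\infty$. Thus $R(r\zeta)\to\overline{\phi(\zeta)}$ almost everywhere, as claimed.

\mysubsection{Finding the branches.}\label{branches}
Since $|R|<1$ on $|w|\le s_0$, all preimages under $\psi$ of points of $\U$ lie in the annuli $A_k$. Fix $k$ and drop it from the notation $a,b,u,r,N,\delta$. In this subsection implied constants depend only on $\delta_k$, $s_{k-1}$, and $s_k$.

For $|z|<1+\delta$ and $w\in A_k$ we have $|za|,|zb|\le1-2\delta$. So, with principal logarithms,
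\[
 L(z,w)=\log(1-za(w))-\log(1-zb(w))
\]
is holomorphic and $O(1)$. Put $\varrho=(s_k-s_{k-1})/4$. By Cauchy's estimates, $L_w=O(1)$ for $\bigl||w|-r\bigr|\le\varrho$. From \eqref{normal},
\[
 H(z,w):=(1-u)(1-zR)=(1-za)-u(1-zb)=(1-za)(1-ue^{-L}).
\]
Let $\omega_j=re^{2\pi ij/N}$, $0\le j<N$, be the zeros of $1-u$. Then $H(z,w)=0$ if and only if
\begin{equation}\label{fixed}
 w=\omega_j\exp\bigl(L(z,w)/N\bigr)
\end{equation}
for some $j$, and this $j$ is determined by $z$ and $w$.

A solution of \eqref{fixed} lies within $O(1/N)$ of $\omega_j$. For large $N$ the right side of \eqref{fixed} is a contraction of the disc $|w-\omega_j|\le\varrho$ into itself. So there is exactly one solution $\sigma_j(z)$ in $A_k$. It is a simple zero of $H(z,\cdot)$, since $N/w-L_w\ne0$, and it is holomorphic in $z$. Note that $\sigma_j(0)=\omega_j$.

Call $j$ \emph{idle} if $a(\omega_j)=b(\omega_j)$. In that case $\sigma_j\equiv\omega_j$, and this zero of $H$ is cancelled in the quotient $1-zR=H/(1-u)$. If $j$ is not idle, then $R$ has a pole at $\omega_j$, and $H(z,\omega_j)=z(b-a)(\omega_j)\ne0$ for $z\neq0$. It follows that, for each $z$, the solutions of $\psi(w)=z$ in $A_k$ are exactly the distinct points $\sigma_j(z)$ with $j$ not idle. These $\sigma_j$ satisfy $\psi\circ\sigma_j={\rm id}$, so they are univalent.

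We call these branches the $k$-th \emph{block}. List all branches block by block, in order of increasing $j$ within each block. This proves (a).

Next we estimate the terms of the series. Logarithmic differentiation of \eqref{fixed} gives
\[
 g_j(z)=\frac{J(z,\sigma_j(z))}{N-\sigma_j(z)L_w(z,\sigma_j(z))},
 \qquad J:=zL_z=\frac1{1-zb}-\frac1{1-za}.
\]
This holds for idle $j$ too, with $g_j=0$. Let $\|f\|\le1$ and $z\in\U$. Then $J$, $J_w$, $f$, and $f'$ are all $O(1)$ for $\bigl||w|-r\bigr|\le\varrho$. Let $I_j$ be the arc of $\T$ from $\omega_j/r$ to $\omega_{j+1}/r$. Since $m(I_j)=1/N$,
\[
 g_j(z)f(\sigma_j(z))=\int_{I_j}J(z,r\zeta)f(r\zeta)\,dm(\zeta)+O(N^{-2}).
\]
Our last demand on $N$ is that these $N$ errors total at most $2^{-k}$ in absolute value. By \eqref{ab}, $J(z,r\zeta)$ differs from
\[
 J_k(z,\zeta):=\frac1{1-z\overline{p_k(\zeta)}}-\frac1{1-z\overline{p_{k-1}(\zeta)}}
\]
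by at most $3\epsilon_{k-1}/(3\delta_{k-1})^2+\epsilon_k/(3\delta_k)^2\le2^{-k}$. Therefore, for all $f\in H^2$ and $z\in\U$,
\begin{equation}\label{riemann}
 \sum_{j=0}^{N_k-1}\Bigl|g_j(z)f(\sigma_j(z))-\int_{I_j}J_k(z,\cdot)f_{r_k}\,dm\Bigr|\le2^{1-k}\|f\|.
\end{equation}

\mysubsection{Summing the series.}
We have $|J_k|\le|p_k-p_{k-1}|/(1-|z|)^2$ and $\|p_k-p_{k-1}\|\le3\cdot2^{-k}$. So by \eqref{riemann} the absolute values of the terms in the $k$-th block add up to at most $5\cdot2^{-k}\|f\|/(1-|z|)^2$. This proves the inequality in \eqref{mainformula}.

For $0<|z|<1$ consider $f(w)/\bigl(w(1-zR(w))\bigr)$ as a function of $w$. It has residue $f(0)$ at the origin. At $w=\sigma_j(z)$ it has residue $zf(w)/(w\psi'(w))=g_j(z)f(\sigma_j(z))$. Hence
\[
 f(0)+\sum_{\text{blocks }1,\dots,k}g_j(z)f(\sigma_j(z))=\int_\T\frac{f(s_k\zeta)}{1-zR(s_k\zeta)}\,dm(\zeta),
\]
and this is trivially true for $z=0$ also. By \eqref{circle}, the integral differs from $\Gamma_{p_k}f_{s_k}(z)$ by at most $2^{-k}\|f\|$.

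Now apply \eqref{riemann} to block $k+1$. We find that any partial sum of $f(0)+\sum g_j\,f\circ\sigma_j$ that ends in this block has the form
\[
 \Gamma_{p_k}f_{s_k}+(\Gamma_{p_{k+1}}-\Gamma_{p_k})(1_If_{r_{k+1}})+h,
 \qquad\|h\|_\infty\le2^{1-k}\|f\|,
\]
where $I$ is an arc. The functions $1_If_r$, with $I\subset\T$ an arc and $1/2\le r\le1$, form a compact subset of $L^2(m)$. By Lemma~\ref{strong}, as $k\to\infty$ the first term tends to $\adj f$ in $H^2$, and the second tends to $0$ uniformly in $I$. This proves (c), and with it the equality in \eqref{mainformula}. \qed

\section{Variants}\label{variants}

\mysubsection{Any exterior map will do.}
Let $\psi$ be an exterior map with singular set $E$, and let $r_n\uparrow1$ be any sequence of radii. Let $F_n$ be a finite union of closed discs, centered on $E$, whose interiors cover $E$, the sum of the radii tending to $0$ as $n\to\infty$. If $E$ is empty, so is $F_n$. Put $D_n=r_n\U\setminus F_n$.

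\begin{theorem}\label{mean}
Let $\psi$ be any exterior map for $\phi$, let $f\in H^2$, and let $1\le p<2$. Then, with convergence in $L^p(\U)$,
\begin{equation}\label{Bform}
 \adj f(z)=\frac{f(0)}{1-\overline{\phi(0)}z}+\lim_{n\to\infty}z\sum_{w\in D_n,\ \psi(w)=z}\frac{Bf(w)}{\psi'(w)}.
\end{equation}
If $0\notin E$, then in the same sense
\begin{equation}\label{fform}
 \adj f(z)=\frac{f(0)}{1-z/\psi(0)}+\lim_{n\to\infty}z\sum_{w\in D_n,\ \psi(w)=z}\frac{f(w)}{w\psi'(w)}.
\end{equation}
If $\int_{\{|\psi|<1\}}|\psi'Bf|\,dA<\infty$, then for almost every $z\in\U$ the series in \eqref{Bform}, taken over all preimages, converges absolutely and the formula holds at $z$.
\end{theorem}

\begin{proof}
Put $g=Bf$. Almost every $z$ is a regular value lying off $\psi(\partial D_n)$. For such $z$ the sum in \eqref{Bform} equals
\[
 \frac1{2\pi i}\int_{\partial D_n}g(w)\,k_{\psi(w)}(z)\,dw.
\]
Regard this as an integral with values in $L^p(\U)$, and use \S\ref{kernels}. The part over $\partial F_n$ tends to $0$, because the length of $\partial F_n$ does. Since $g_{r_n}\to g$ in $L^1(m)$, dominated convergence shows that the part over $|w|=r_n$ tends to $\int_\T(f-f(0))\,k_{1/\bar\phi}\,dm$. Now $zk_{1/\bar\phi}(z)=(1-z\bar\phi)^{-1}-1$, so $z$ times this limit is
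\[
 \adj(f-f(0))(z)=\adj f(z)-\frac{f(0)}{1-\overline{\phi(0)}z}.
\]
This proves \eqref{Bform}. For \eqref{fform} repeat the argument with $g(w)=f(w)/w$. The limit, multiplied by $z$, is now $\adj f(z)-f(0)$, and there is an extra residue $f(0)/(\psi(0)-z)$ at the origin.

Finally, a change of variables gives
\[
 \int_\U\sum_{\psi(w)=z}\Bigl|\frac{Bf(w)}{\psi'(w)}\Bigr|\,dA(z)=\int_{\{|\psi|<1\}}|\psi'Bf|\,dA.
\]
If this is finite, the sums over $D_n$ converge almost everywhere to the full sum, which must therefore be their $L^p$ limit.
\end{proof}

For rational $\phi$ and $\psi=\phi_e$, equation \eqref{fform} gives \eqref{HMR} almost everywhere. By continuity it then holds at every regular value other than $\psi(0)$, so we recover the main theorem of \cite{HMR,BS}. Theorem~\ref{mean} applies just as well to $\phi_e$ for every symbol meromorphic in the plane, and under a growth condition the convergence is absolute.

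\begin{corollary}
Suppose $\phi$ extends to a meromorphic function on $\C$ of order less than $2$, and let $\psi=\phi_e$. Then for each $f\in H^2$, formula \eqref{Bform} holds with absolute convergence for almost every $z\in\U$.
\end{corollary}

\begin{proof}
On $\{|\psi|<1\}$ we have $|\psi'|\le2\psi^\#$, where $\#$ denotes the spherical derivative. For $1/2\le|w|<1$ the function $\psi^\#$ is bounded and $Bf$ is integrable. For $|w|<1/2$ the function $Bf$ is bounded. The substitution $v=1/\bar w$ and the Cauchy--Schwarz inequality give
\[
 \int_{|w|<1/2}\psi^\#dA=\int_{|v|>2}\frac{\phi^\#(v)}{|v|^2}\,dA
 \le C\sum_{k\ge1}2^{-k}\Bigl(\int_{|v|<2^{k+1}}(\phi^\#)^2dA\Bigr)^{1/2}.
\]
By the Ahlfors--Shimizu description of the order, the last integral is $O(2^{\alpha k})$ for some $\alpha<2$. So the integral condition of Theorem~\ref{mean} holds.
\end{proof}

\begin{example}
For $\phi(z)=e^{z-1}$ we have $\phi_e(w)=e^{1-1/w}$, and the formula becomes
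\[
 \adj f(z)=\frac{f(0)}{1-z/e}+\sum_{n\in\mathbb Z}w_n\bigl(f(w_n)-f(0)\bigr),
 \qquad w_n=\frac1{1-\log z+2\pi in}.
\]
The terms are $O(n^{-2})$ locally uniformly, so this holds for all $z\in\U\setminus\{0\}$.
\end{example}

\mysubsection{How many points are needed?}
The next result shows that the preimages in Theorem~\ref{mainthm} cannot in general be sparse, however the formula is arranged.

\begin{proposition}\label{thin}
Fix $z\in\U\setminus\{0\}$. Suppose there is a Blaschke sequence $Z$ such that $\adj f(z)=0$ whenever $f\in H^2$ vanishes on $Z$. Then $\phi$ has an exterior map of bounded type. If $Z$ is finite, then $\phi$ is rational.
\end{proposition}

\begin{proof}
Let $b$ be the Blaschke product of $Z$. Then $\int_\T bf/(1-z\bar\phi)\,dm=0$ for all $f\in H^2$. So $b/(1-z\bar\phi)$ is the boundary function of some $k\in H^\infty$, and $zk/(k-b)$ is an exterior map. If $b$ is finite, then $K_z\circ\phi$ is rational, being orthogonal to $bH^2$. Hence so is $\phi$.
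\end{proof}

Conversely, suppose $\phi$ has an exterior map $\psi=\theta/h$, where $\theta,h\in H^\infty$ have no common inner factor. Then the preimages of each point form a Blaschke sequence, and we can say exactly when they determine $\adj f(z)$. Let $\mathcal E$ be the set of $z\in\U$ for which $\theta-zh$ has a nonconstant singular inner factor. Part (a) below is Frostman's theorem in our setting. The convergence factors in (b) are a standard device for summing series of kernels in model spaces (see \cite{N}).

\begin{theorem}\label{bounded}
{\rm(a)} $\mathcal E$ has logarithmic capacity zero.

{\rm(b)} Let $z\in\U\setminus(\mathcal E\cup\{0,\psi(0)\})$ be a regular value of $\psi$, with preimages $w_1,w_2,\dots$. Let $b_n$ be the Blaschke product with zeros $\{w_j\}_{j>n}$ and $b_n(0)>0$. Then for all $f\in H^2$,
\[
 \adj f(z)=\frac{f(0)}{1-z/\psi(0)}+\lim_{n\to\infty}z\sum_{j\le n}b_n(w_j)\frac{f(w_j)}{w_j\psi'(w_j)}.
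\]

{\rm(c)} If $z\in\mathcal E\setminus\{0\}$, then some $f\in H^2$ vanishes on $\{0\}\cup\psi^{-1}(\{z\})$ but has $\adj f(z)\ne0$.
\end{theorem}

\begin{proof}
(a) Put $v=\log\max(|\theta|,|h|)$. Its least harmonic majorant is the Poisson integral of $v\,dm-d\tau$ for some singular measure $\tau\ge0$. This majorant dominates $\log|\theta|$ and $\log|h|$, so $\tau$ is dominated by the singular measures of both $\theta$ and $h$. Thus $\tau=0$, and $\int v_r\,dm\to\int v\,dm$.

Suppose the Borel set $\mathcal E$ had positive capacity. It would then carry a compactly supported probability measure $\mu$ with continuous logarithmic potential. The function $\int\log|\theta-zh|\,d\mu(z)-v$ is a bounded continuous function of $\psi$. So by dominated and monotone convergence,
\[
 \int\Bigl(\int_\T\log|\theta-zh|\,dm-\lim_{r\to1}\int_\T\log|\theta_r-zh_r|\,dm\Bigr)d\mu(z)=0.
\]
The quantity in parentheses is the mass of the singular measure of $\theta-zh$. It is positive on $\mathcal E$, a contradiction.

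(b) Factor $\theta-zh=bSO$ into Blaschke, singular, and outer parts. On $\T$ we have $1/(1-z\bar\phi)=\psi/(\psi-z)=\theta/(bSO)$. Thus $\theta/O$ is a function of the Smirnov class with bounded boundary values, so it lies in $H^\infty$. Here $S=1$, so $b_nf\psi/(\psi-z)$ is an $H^2$ function divided by a finite Blaschke product. The residue theorem gives
\[
 \adj(b_nf)(z)=\frac{b_n(0)f(0)}{1-z/\psi(0)}+z\sum_{j\le n}b_n(w_j)\frac{f(w_j)}{w_j\psi'(w_j)}.
\]
Now let $n\to\infty$, noting that $\|b_n-1\|^2=2-2b_n(0)\to0$.

(c) If $\adj f(z)=0$ for all $f\in wbH^2$, then the boundary values of $\theta/(SO)$ are those of an $H^\infty$ function. So $S$ divides $\theta$. It also divides $\theta-zh$, and hence $h$, which is impossible.
\end{proof}

\section{Divergence almost everywhere}\label{divergence}

Can the mean convergence in Theorem~\ref{mean} be improved to pointwise convergence when the exterior map is canonical? Equivalently for maps of bounded type, can the factors $b_n(w_j)$ in Theorem~\ref{bounded} be dropped for most $z$? The simplest test is $\psi=\phi$ inner and $f(w)=w$. Both \eqref{Bform} and \eqref{fform} then involve the series $\sum_{\phi(w)=z}1/\phi'(w)$.

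\begin{theorem}\label{divthm}
For any sequence of radii $r_n\uparrow1$ there is a Blaschke product $\phi$ such that
\begin{equation}\label{blowup}
 \limsup_{n\to\infty}\ \Bigl|\sum_{|w|<r_n,\ \phi(w)=z}\frac1{\phi'(w)}\Bigr|=\infty
 \qquad\text{for almost every }z\in\U.
\end{equation}
In fact the selfmaps satisfying \eqref{blowup} form a residual set in the topology of locally uniform convergence.
\end{theorem}

In particular the series is almost nowhere absolutely convergent. So the freedom to choose the exterior map in Theorem~\ref{mainthm} is needed even when a canonical one exists.

The sums in \eqref{blowup} are Cauchy transforms of measures that spread by diffusion as the radius increases. We first construct a diffusion whose Cauchy transform is large, at some time, at nearly every point. We then imitate it by selfmaps of the disc.

\mysubsection{Steep slopes.}
For functions of $z=x+iy$ and time $t$, the Laplacian $\Delta$ acts in $z$, and subscripts denote partial derivatives.

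\begin{proposition}\label{steep}
Let $G$ be an open disc and $\alpha,\beta,\lambda,\epsilon>0$. There is a real $W\in C_c^\infty(G\times(0,1))$ with $\Delta W>-\alpha$ and $W_t>-\beta$, such that $\max_tW_x(z,t)>\lambda$ for all $z\in G$ outside a set of area less than $\epsilon$.
\end{proposition}

The proof inserts small copies of a construction inside itself, in the manner of convex integration. Let $Q=\{|x|,|y|<1/2\}$. A \emph{test function of duration $T$} is a real $V\in C_c^\infty(Q\times(0,T))$ with $\Delta V>-1$ and $V_t>-1$. Its \emph{coverage at level $\lambda$} is the area of $\{z:\max_tV_x>\lambda\}$. Call $\kappa>0$ \emph{attainable} if there is a sequence of test functions and levels along which
\[
 \lambda\to\infty,\qquad T/\lambda^2\to0,\qquad\text{coverage}\ge\kappa T/\lambda^2.
\]

\begin{lemma}\label{repeat}
Let $\kappa$ be attainable and let $G$ be an open disc or square. Let $\alpha,\beta,\lambda$ be positive continuous functions on $\overline G\times[0,T]$, and put $h(z)=\int_0^T\alpha\beta\lambda^{-2}dt$. For each $\epsilon>0$ there is a real $W\in C_c^\infty(G\times(0,T))$ with $\Delta W>-\alpha$ and $W_t>-\beta$, such that
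\[
 \operatorname{area}\{z:W_x(z,t)>\lambda(z,t)\text{ for some }t\}\ge\int_G(1-e^{-\kappa h})\,dA-\epsilon.
\]
\end{lemma}

\begin{proof}
Nearly exhaust $G$ by finitely many disjoint small squares $G'$, and divide $[0,T]$ into short intervals $I$. On each box $G'\times I$ replace $\alpha$ and $\beta$ by their minima and $\lambda$ by its maximum. For a fine subdivision this changes the integral arbitrarily little.

Take a test function $V$, of duration $T_0$ and level $\lambda_0$, far out in the sequence for $\kappa$. For a given box put
\[
 \widetilde V(z,t)=\alpha\ell^2V(z/\ell,t/\tau),\qquad \ell=\frac{\lambda}{\alpha\lambda_0},\qquad \tau=\frac{\alpha\ell^2}{\beta}.
\]
Then $\Delta\widetilde V>-\alpha$ and $\widetilde V_t>-\beta$. The function $\widetilde V$ lives on a square of side $\ell$, for a time $d=\lambda^2T_0/(\alpha\beta\lambda_0^2)$. On a fraction at least $\kappa T_0/\lambda_0^2$ of that square, $\widetilde V_x$ exceeds $\lambda$ at some time. Both $\ell$ and $d$ tend to $0$ along the sequence.

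Choose $\lfloor|I|/d\rfloor$ disjoint time slots of length $d$ in $I$. In each slot translate the square grid of mesh $\ell$ uniformly at random, and put a copy of $\widetilde V$ on every cell contained in $G'$. Do this independently for all slots and boxes, and let $W$ be the sum of the copies. Their supports are disjoint, so $\Delta W>-\alpha$ and $W_t>-\beta$.

Fix $z\in G'$. Once $2\ell$ is less than the distance from $z$ to $\partial G'$, the probability that $W_x(z,t)\le\lambda$ throughout $I$ is at most
\[
 \exp\bigl(-\kappa T_0\lambda_0^{-2}\lfloor|I|/d\rfloor\bigr)\longrightarrow\exp\bigl(-\kappa|I|\alpha\beta\lambda^{-2}\bigr).
\]
Multiply over the intervals $I$ and integrate over $z$. The expected area of the set in question is then eventually at least the stated bound, so some realization achieves it.
\end{proof}

\begin{lemma}\label{attain}
Every $\kappa>0$ is attainable.
\end{lemma}

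\begin{proof}
\emph{A moving bump.} Fix a smooth radial function $\gamma$ of integral $1$ that is positive on $\U$ and zero elsewhere. Put $\gamma_s(z)=s^{-2}\gamma(z/s)$, and fix $c_0>0$ with $c_0\gamma_{1/4}\le1/2$. For large $L$ let
\[
 v=\frac{c_0}{2\pi}\log|\cdot|*(\gamma_{1/L}-\gamma_{1/4}).
\]
Then $v$ is smooth, radial, and supported in $|z|\le1/4$. It satisfies
\[
 \Delta v=c_0(\gamma_{1/L}-\gamma_{1/4})\ge-\frac12,\qquad
 v_x=\frac{x}{2\pi|z|^2}\int_{|\xi|<|z|}\Delta v\,dA.
\]
With constants independent of $L$, it follows that $v=O(\log L)$ and $v_x=O(L)$. On the disc $D=\{|z-1/(2L)|<1/(4L)\}$ we have $v_x\gtrsim L$ and $\Delta v\gtrsim L^2$.

Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$. Fix $c_1\in(0,1/8)$ with $c_1|v_x|\le L/4$, and put
\[
 V(z,t)=\chi(t/L)\,v(z+c_1t/L)\qquad(0<t<L).
\]
Since $V_t=L^{-1}(\chi'v+c_1\chi v_x)$, we have $|V_t|\le1/2$ for large $L$. So $V$ is a test function of duration $L$. For $L/4\le t\le3L/4$ the moving copy of $D$ sweeps out an area $\gtrsim1/L$, on which $\max_tV_x\gtrsim L$. Taking the level to be a small multiple of $L$, we see that some $\kappa>0$ is attainable.

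\emph{Three estimates.} Put $e=(1+\Delta V)(1+V_t)>0$. We claim that there are constants $c,C>0$, independent of $L$, with $|V_x|\le CL$ and
\begin{equation}\label{three}
 \int_0^L\!\!\int_Qe\,dA\,dt=L,\qquad
 \int_0^L\!\!\int_QeV_x\,dA\,dt\ge cL^2,\qquad
 \int_0^Le(z,t)\,dt\le CL^2.
\end{equation}
The first statement holds because $\Delta V$ and $V_t$ have integral zero, as does $V_t\Delta V$, whose integral is $-\frac12\iint\partial_t|\nabla V|^2$. For the second, fix $t$ and center the coordinates at the bump. Then
\[
 eV_x=(1+\chi\Delta v)(1+L^{-1}\chi'v)\chi v_x+c_1L^{-1}\chi^2(1+\chi\Delta v)v_x^2.
\]
The first term is odd in $x$ and integrates to zero. The second is nonnegative. When $\chi=1$ it is $\gtrsim L^3$ on $D$, a set of area comparable to $L^{-2}$. Integration in $t$ gives the lower bound. For the third statement, note that
\[
 e\le\tfrac32\bigl(1+c_0\gamma_{1/L}(z+c_1t/L)\bigr).
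\]
The last summand is $O(L^2)$, and for fixed $z$ it vanishes outside a time interval of length $2/c_1$.

\emph{Self-improvement.} Let $\kappa$ be attainable. Fix $0<\eta\le1/(2C)$ and put $\lambda=L/\eta$, so that $\lambda-V_x\ge\lambda/2$. Apply Lemma~\ref{repeat} on $Q\times(0,L)$ to the three functions $1+\Delta V$, $1+V_t$, and $\lambda-V_x$. If $W$ is the resulting function, then $V+W$ is a test function of duration $L$. Its coverage at level $\lambda$ is at least $\int_Q(1-e^{-\kappa h})\,dA-\epsilon$, where
\[
 h(z)=\int_0^L\frac{e(z,t)}{(\lambda-V_x)^2}\,dt.
\]
By convexity, $(\lambda-V_x)^{-2}\ge\lambda^{-2}(1+2V_x/\lambda)$. So \eqref{three} gives
\[
 \int_Qh\,dA\ge\frac L{\lambda^2}(1+2c\eta),\qquad h\le4C\eta^2.
\]
Since $1-\exp(-s)\ge s(1-s/2)$ for $s\ge0$, the coverage is at least
\[
 \kappa(1+2c\eta)(1-2C\kappa\eta^2)\frac L{\lambda^2}-\epsilon,
\]
provided $2C\kappa\eta^2<1$. Here $\epsilon$ is arbitrary, and $\lambda\to\infty$ and $L/\lambda^2\to0$ as $L\to\infty$. Thus every positive number less than $\kappa(1+2c\eta)(1-2C\kappa\eta^2)$ is attainable.

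Suppose the supremum $\kappa^*$ of the attainable numbers were finite. For small $\eta$ we have $(1+2c\eta)(1-2C\kappa^*\eta^2)>1$, and letting $\kappa\uparrow\kappa^*$ gives a contradiction.
\end{proof}

Proposition~\ref{steep} now follows from Lemma~\ref{repeat}, with $\alpha,\beta,\lambda$ constant and $\kappa$ large.

\mysubsection{Imitating a diffusion.}
Let $\mathcal M$ be the space of probability measures on $\T\times\U$, with the (metrizable) weak topology. For a selfmap $q$ and $r<1$, let $\nu(q,r)\in\mathcal M$ be the image of $m$ under $\zeta\mapsto(\zeta,q(r\zeta))$. We allow $r=1$ when $q$ is a polynomial with $\|q\|_\infty<1$. For $\nu\in\mathcal M$ put
\[
 \Cau\nu=\int\zeta\,k_\xi\,d\nu(\zeta,\xi).
\]
By \S\ref{kernels}, $\Cau$ is continuous from $\mathcal M$ to $L^1(\U)$. For nonconstant $q$, the residue theorem gives
\begin{equation}\label{residue}
 \sum_{|w|<r,\ q(w)=z}\frac1{q'(w)}=r\,\Cau\nu(q,r)(z)\qquad\text{for almost every }z.
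\end{equation}

Fix a polynomial $p$ with $\|p\|_\infty<1$. Call a finite list $(\nu_1,\dots,\nu_M)$ in $\mathcal M$ \emph{reachable} if there are polynomials $q_l$ with $\|q_l\|_\infty<1$, and radii $\varrho_{i,l}$ from the prescribed sequence $\{r_n\}$, such that as $l\to\infty$
\[
 q_l\to p\ \text{locally uniformly in }\U,\qquad
 \nu(q_l,\varrho_{i,l})\to\nu_i\ \ (1\le i\le M),\qquad
 \nu(q_l,1)\to\nu_M.
\]
The one-term list $\nu(p,1)$ is reachable. Deleting entries other than the last preserves reachability. By a diagonal argument, so does passing to a limit of lists of a fixed length.

A \emph{move} is a continuous map $F:\T\times\U\times\ubar\to\U$, holomorphic in the last variable, with $F(\zeta,\xi,0)=\xi$. Let $T_F\nu$ be the image of $\nu\times m$ under $(\zeta,\xi,\eta)\mapsto(\zeta,F(\zeta,\xi,\eta))$. The operator $T_F$ is weakly continuous, and it does not increase distances in total variation. The next lemma rests on the substitution $\eta=\zeta^N$, as in Bu and Schachermayer's approximation of Jensen measures \cite{BuS}.

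\begin{lemma}\label{move}
If $(\nu_1,\dots,\nu_M)$ is reachable and $F$ is a move, then $(\nu_1,\dots,\nu_M,T_F\nu_M)$ is reachable.
\end{lemma}

\begin{proof}
Fix $l$ and put $q=q_l$. Using Fej\'er means on $\T^2$, approximate $F(\zeta,q(\zeta),\eta)$ uniformly by
\[
 \Phi(\zeta,\eta)=q(\zeta)+\sum_{j=1}^Jc_j(\zeta)\eta^j,
\]
where the $c_j$ are Laurent polynomials. Make the approximation so close that $|\Phi|<1$ on $\T^2$. For large $N$, $\tilde q(w)=\Phi(w,w^N)$ is a polynomial with $\|\tilde q\|_\infty<1$.

As $N\to\infty$ we have $\tilde q\to q$ locally uniformly, so $\nu(\tilde q,\varrho_{i,l})\to\nu(q,\varrho_{i,l})$ for each $i$. Moreover $(\zeta,\zeta^N)$ becomes equidistributed on $\T^2$. So we can make $\nu(\tilde q,1)$ as close as we like to $T_F\nu(q_l,1)$, which in turn tends to $T_F\nu_M$ as $l\to\infty$. For the new radius take any $r_n$ close enough to $1$.
\end{proof}

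\begin{lemma}\label{reach}
For every $n$ there is a reachable list $(\nu_1,\dots,\nu_M)$ such that $\max_i|\Cau\nu_i|>n$ on a subset of $\U$ of area greater than $\pi-1/n$.
\end{lemma}

\begin{proof}
Choose discs $G\Subset G_1\Subset\U$ with $G$ of area greater than $\pi-1/(2n)$.

\emph{Smoothing.} Apply to $\nu(p,1)$ the move
\[
 F(\zeta,\xi,\eta)=\frac{\xi+h(\eta)}{1+\bar\xi h(\eta)},\qquad h(\eta)=\eta^NP(\eta),
\]
where $P$ is a Laurent polynomial with $|P|<1$ on $\T$ and $N$ is large. By choosing $P$ and then $N$, we can make the distribution of $h$ on $\T$ approximate any rotation-invariant probability measure on $\U$. Take one with a smooth, compactly supported density that is positive on a sufficiently large disc. In the limit we obtain a reachable measure
\[
 \nu^0=D_0(\zeta,\xi)\,dm(\zeta)\,dA(\xi),
\]
where $D_0$ is smooth and compactly supported, and $D_0\ge3\alpha$ on $\T\times G_1$ for some $\alpha>0$.

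\emph{The diffusion.} Choose $\vartheta\in C_c^\infty(G_1)$ with $\vartheta\ge0$ and $\vartheta=1$ on $G$. Choose $\beta>0$ with $\beta|\Delta\vartheta^2|\le\alpha$. Let $W$ be given by Proposition~\ref{steep}, with $\epsilon=1/(2n)$ and with $\lambda$ to be fixed below. For $0\le t\le1$ put
\[
 Y(\xi,t)=\beta t\,\vartheta(\xi)^2+W(\xi,t),\qquad
 \omega(\zeta)=\frac{2+\operatorname{Re}\zeta}3,\qquad
 D=D_0+\omega\,\Delta Y.
\]
Then $D\ge\alpha$ for $\xi\in G_1$, and $D=D_0$ elsewhere. So $\nu^t=D(\cdot,\cdot,t)\,dm\,dA$ belongs to $\mathcal M$.

Define $s=2(\omega Y_t/D)^{1/2}$ for $\xi\in G_1$, and $s=0$ elsewhere. This function is smooth, because $Y_t>0$ on $G$ and $Y_t=\beta\vartheta^2$ off the support of $W$. By construction,
\[
 D_t=\tfrac14\Delta(s^2D).
\]

For small $d>0$ consider the move $F=\xi+d\,s(\zeta,\xi,t)\eta$. For each $\zeta,\eta,t$ it is a diffeomorphism in $\xi$, equal to the identity off a fixed compact set. Hence $T_F\nu^t$ has a density that is jointly smooth in $(d,\zeta,\xi,t)$, up to and including $d=0$. For smooth $u$ we have
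\[
 \int_\T u(\xi+ds\eta)\,dm(\eta)=u(\xi)+\tfrac14d^2s^2\Delta u(\xi)+O(d^3).
\]
This identifies the Taylor expansion in $d$ of that density as
\[
 D+\tfrac14d^2\Delta(s^2D)+O(d^3)=D(\cdot,\cdot,t+d^2)+O(d^3),
\]
uniformly in the other variables. So $T_F\nu^t$ is within $O(d^3)$ of $\nu^{t+d^2}$ in total variation. Over at most $d^{-2}$ successive moves the errors add up to $O(d)$. Applying Lemma~\ref{move} repeatedly and letting $d\to0$, we conclude that $(\nu^{t_1},\dots,\nu^{t_M})$ is reachable for any rationals $0<t_1<\dots<t_M<1$.

\emph{The Cauchy transform.} We have $\int\zeta\omega\,dm=1/6$ and
\[
 \int\frac{\Delta Y(\xi,t)}{z-\xi}\,dA(\xi)=2\pi(Y_x-iY_y)(z,t).
\]
Therefore
\[
 \operatorname{Re}(\Cau\nu^t-\Cau\nu^0)=-\frac\pi3W_x(\cdot,t)\qquad\text{on }G.
\]
The function $\Cau\nu^0$ is bounded and does not depend on $W$. Take $\lambda=n+\|\Cau\nu^0\|_\infty$. Then $\sup_t|\Cau\nu^t|>n$ on a set of area greater than $\pi-1/n$. By continuity in $t$, finitely many rational times already achieve this.
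\end{proof}

\mysubsection{Proof of Theorem \ref{divthm}.}
Let $\mathcal S$ be the set of holomorphic selfmaps of $\U$, with locally uniform convergence. It is an open subset of the compact unit ball of $H^\infty$ in that topology, so it is a Baire space. Let $\mathcal O_n$ consist of those $q\in\mathcal S$ for which there is a finite set $J$ of indices with
\[
 \operatorname{area}\Bigl\{z\in\U:\max_{j\in J}|\Cau\nu(q,r_j)(z)|>n\Bigr\}>\pi-1/n.
\]
Each map $q\mapsto\Cau\nu(q,r_j)$ is continuous into $L^1(\U)$, and the area above is lower semicontinuous under $L^1$ convergence. So $\mathcal O_n$ is open. For the same reason, Lemma~\ref{reach} shows that the closure of $\mathcal O_n$ contains every polynomial $p$ with $\|p\|_\infty<1$. So $\mathcal O_n$ is dense.

If $q\in\bigcap_n\mathcal O_n$, then $\sup_j|\Cau\nu(q,r_j)|=\infty$ almost everywhere. Such a $q$ is nonconstant, and by \eqref{residue} it satisfies \eqref{blowup}.

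The sets $\{q:\sup_{r<1}\|q_r\|>1-1/n\}$ are also open. They are dense, by Carath\'eodory's theorem on approximation by finite Blaschke products. Their intersection is the set of inner functions, so some inner $q$ satisfies \eqref{blowup}. By Frostman's theorem, $\phi=\tau\circ q$ is a Blaschke product for some automorphism $\tau$ of $\U$. The sums for $\phi$ at $\tau(z)$ are those for $q$ at $z$ divided by $\tau'(z)$, so $\phi$ satisfies \eqref{blowup} too. \qed

\end{document}
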